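# Many-particle dephasing at finite interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temporal fluctuations that survive a quench are expected to be exponentially small in the size of a non-integrable system. For a prescribed initial state and local interactions, this has been derived for infinitesimal integrability breaking or from unproved hypotheses on the eigenstates. We prove it for the transverse Ising chain with next-nearest-neighbor coupling of any strength, in the presence of arbitrarily weak static random fields. For almost every field configuration, the temporal variance of a local magnetization lies between two exponentials. An exponential upper bound also holds for every local spin-1/2 Hamiltonian and every prescribed initial state, once the local terms are weakly disordered. No assumption is made on the spectrum, the eigenstates or the temperature.

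*Introduction* – In a finite isolated system, expectation values never stop oscillating after a quench. The oscillations are measured by the temporal variance

$$\sigma_A^2=\overline{\big(\langle A(t)\rangle-\overline{\langle A\rangle}\big)^2},$$

where the bar is the infinite-time average. For a generic interacting system of $N$ spins, $\sigma_A^2$ is believed to decay exponentially with $N$.

The support for this belief is of five kinds.

(i) If the energy gaps are non-degenerate, $\sigma_A^2$ is bounded by the inverse participation ratio (IPR) of the initial state [1,2]. For states with exponentially decaying correlations and extensive energy variance, the IPR is known to be at most $N^{-1/2}$, up to logarithms [3].

(ii) Exponential bounds follow from hypotheses on the eigenstates [4,5], or from adding a non-local random matrix to the Hamiltonian [6].

(iii) They have been proved for *random* product states, at infinite temperature [7] and at sufficiently high temperature [8]; see also [9].

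(iv) Exponential decay is seen numerically [10,11].

(v) Kiendl and Marquardt [12] derived $\sigma_A^2=(\mathcal C/N)e^{-2\kappa N}$ for the transverse Ising chain with a next-nearest-neighbor coupling $J_{\rm NNN}$, and named the mechanism many-particle dephasing. Their derivation assumes that the coupling lifts the gap degeneracies while leaving the eigenstates unchanged. It therefore describes the limit $J_{\rm NNN}\to0$, taken before $N\to\infty$.

Here we prove exponential decay for the quench of Ref. [12] with $J_{\rm NNN}$ fixed and arbitrary. We then prove it for all local spin-1/2 Hamiltonians and all prescribed initial states. To our knowledge, these are the first unconditional exponential bounds of this generality. The price is static local disorder, which can be arbitrarily weak and does not depend on $N$. We bound the decay rate but do not determine it.

*Ising model with stray fields* – Consider

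$$H=\sum_{j=1}^N\vec h_j\cdot\vec\sigma_j-\sum_{i<j}J_{ij}\,\sigma^x_i\sigma^x_j,\qquad \vec h_j=\tfrac{\Omega}{2}\hat z+\vec w_j,\tag{1}$$

with $\Omega>0$. The couplings are arbitrary fixed real numbers, and the non-zero ones form a connected graph. The stray fields $\vec w_j\in\mathbb R^3$ are independent and share a bounded probability density of bounded support. Our standard example is the uniform distribution on the ball $|\vec w|\le W$. The symbols $\mathbb P$ and $\mathbb E$ refer to this disorder. The variance $\sigma_A^2$ is always that of a single sample.

The chain of Ref. [12] is a ring with $N$ even, $J_{j,j+1}=J\neq0$ and $J_{j,j+2}=J_{\rm NNN}$. It starts in the ground state $\psi$ of

$$H_{\rm pre}=\tfrac\Omega2\sum_j\sigma^z_j-J_{\rm pre}\sum_j\sigma^x_j\sigma^x_{j+1}.\tag{2}$$

We say that the gaps are non-degenerate if the differences $E-E'$, over ordered pairs of distinct eigenstates, are all different. This also forces a simple spectrum.

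**Lemma 1.** *The Hamiltonian (1) has non-degenerate gaps for Lebesgue-almost all fields.*

Appendix I gives the proof. Related statements for chains were proved in Ref. [13].

Put $p_E=|\langle E|\psi\rangle|^2$, $\mathrm{IPR}=\sum_Ep_E^2$ and $p_{\max}=\max_Ep_E$. With non-degenerate gaps, the standard estimate [1,2] reads

$$\sigma_A^2=\sum_{E\ne E'}p_Ep_{E'}|A_{EE'}|^2\le\|A\|^2\,\mathrm{IPR}\le\|A\|^2p_{\max}.\tag{3}$$

The first inequality uses $2p_Ep_{E'}\le p_E^2+p_{E'}^2$. It remains to control the overlaps without knowing the eigenstates.

*Quench from the polarized state* – The mechanism is easiest to see for $J_{\rm pre}=0$, where all spins initially point down. Let $\phi_j$ be the angle between $(h_j^y,h_j^z)$ and the $z$ axis. Rotations about $x$ commute with the interaction, so

$$H=UH_*U^\dagger,\qquad U=\prod_je^{i\phi_j\sigma_j^x/2},\tag{4}$$

where $H_*$ has all $\phi_j=0$. Part of the disorder is thus a gauge degree of freedom, an idea familiar from spin glasses [14]. The overlaps are $\langle E_*|U^\dagger\psi\rangle$. The unknown eigenbasis $\{|E_*\rangle\}$ of $H_*$ stays fixed while the state is rotated.

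For this example, take the density to be even in $w^y$. The signs $b_j$ of the $\phi_j$ are then fair coins, independent of $H_*$ and of the $|\phi_j|$. Bonami's inequality [15] states that

$$\mathbb E_b\Big|\sum_Bf_B\prod_{j\in B}b_j\Big|^4\le\Big(\sum_B3^{|B|}|f_B|^2\Big)^2,$$

where $B$ runs over sets of sites. The complex case follows from the real one by the triangle inequality.

Expand $U^\dagger\psi$ in the orthonormal states $|B\rangle$, in which the spins of $B$ are flipped. With $\lambda_B=\prod_{j\notin B}\cos^2\frac{\phi_j}2\prod_{j\in B}3\sin^2\frac{\phi_j}2$, we get

$$\mathbb E_b\,p_E^2\le\Big(\sum_B|\langle E_*|B\rangle|^2\lambda_B\Big)^2\le\sum_B|\langle E_*|B\rangle|^2\lambda_B^2 .$$

Summing over $E$ removes the eigenstates altogether:

$$\mathbb E\,\mathrm{IPR}\le\Big[\mathbb E\Big(\cos^4\tfrac\phi2+9\sin^4\tfrac\phi2\Big)\Big]^N.\tag{5}$$

For the ball, the bracket is $1-\frac25W^2/\Omega^2+O(W^3/\Omega^3)$. By Eq. (3), the mean temporal variance is exponentially small for weak disorder, *whatever the couplings are*.

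For uncoupled spins, $\mathbb E\,\mathrm{IPR}$ is exactly the $N$th power of $\mathbb E[\frac12(1+(h^z)^2/|\vec h|^2)]$, which equals $1-\frac45W^2/\Omega^2+O(W^3/\Omega^3)$. A bound on the mean IPR that is uniform in the couplings can therefore improve the leading rate in Eq. (5) by at most a factor of two.

*Analytical results* – We now allow entangled initial states and disorder without symmetry. Conjugating $H$ by $e^{i\theta\sigma_j^x}$ replaces $\vec h_j$ by $R_\theta\vec h_j$, a rotation through $2\theta$ about $x$. Let $g$ be the density of $\vec h_j$. Call an angle $\theta>0$ *admissible* if

$$\int\min\{g(R_\theta\xi),\,g(R_{-\theta}\xi)\}\,d\xi\ge\tfrac12 .\tag{6}$$

Rotations act continuously on $L^1$, so all sufficiently small angles are admissible. For the ball, every $\theta\le W/(3\Omega)$ is admissible (Appendix III).

Write $|x\rangle$, with $x\in\{\pm1\}^N$, for the joint eigenstates of the $\sigma^x_j$.

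**Theorem 1.** *Let $\psi$ be a state, independent of the stray fields, with $|\langle x|\psi\rangle|^2\le e^{-aN}$ for all $x$ and some $a>0$. Let $\theta\le a^2/200$ be admissible. Then, with probability at least $1-e^{-a^2N/80}$, every observable satisfies*

$$\sigma_A^2\le\|A\|^2e^{-\gamma N},\qquad\gamma=\frac{a^2\theta^2}{25}.\tag{7}$$

The proof is in Appendix II. The idea is that many copies of the randomly rotated state have a highly mixed average. No vector can then overlap strongly with more than a tiny fraction of the rotated states. For small angles, too few basis vectors are within reach to make up for this.

All ground states of Eq. (2) meet the hypothesis, including the critical and ferromagnetic ones. For $0\le J_{\rm pre}\le J_{\max}$ one can take

$$a=\ln(1+r^2),\qquad r=\sup_{t>0}\,e^{-4J_{\max}t}\tanh(\Omega t/2)>0.\tag{8}$$

**Corollary.** *Fix $J\ne0$, $J_{\rm NNN}$ and $J_{\max}$, and take $\gamma$ from Eqs. (7) and (8). Draw $\vec w_1,\vec w_2,\dots$ once, and use the first $N$ fields for the ring of length $N$. Almost surely, for all sufficiently large even $N$,*

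$$\sigma_A^2\le4\|A\|^2e^{-\gamma N}$$

*holds simultaneously for all observables and all $J_{\rm pre}\in[0,J_{\max}]$. For each fixed $J_{\rm pre}$ in this range and $A=(1+\sigma_1^z)/2$, almost surely*

$$N^{-13}\,4^{-N}\le\sigma_A^2\le4e^{-\gamma N}\tag{9}$$

*for all sufficiently large even $N$.*

The proof is in Appendix III. The observable in Eq. (9) is the one studied in Ref. [12]. Its fluctuations decay exponentially, and no faster, with all parameters held fixed as $N\to\infty$.

For the ball and small $W$, the rate is $\gamma=a^2W^2/(225\,\Omega^2)$. We have not optimized the constants. Since they are explicit, the disorder may even vanish with $N$. For $W=\Omega N^{-\alpha}$ with $0<\alpha<1/2$, Theorem 1 gives $\sigma_A^2\le\|A\|^2\exp(-cN^{1-2\alpha})$ with some $c>0$.

*Other variants* – The Ising form of the interaction and the condition on the state can both be dropped if the couplings are disordered too.

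Consider a family of sets $X$ of at most $k$ spins each. Every spin belongs to at least one and at most $\Delta$ of the sets. The graph that joins spins sharing a set is connected. This covers connected finite-range models in any dimension. Let

$$H=\sum_X(h_X+V_X),\tag{10}$$

where the $h_X$ are arbitrary Hermitian operators on $X$ with $\|h_X\|\le1$. The $V_X$ are independent, and uniformly distributed over the Hermitian operators on $X$ with $\|V_X\|\le W$.

**Theorem 2.** *Let $W>0$, and put $\theta=\min\{W/(4^{k+1}\Delta),\,1/2000\}$. Let $\psi$ be any state that is independent of the $V_X$. Then, with probability at least $1-2e^{-N/(700k\Delta)}$, the gaps of (10) are non-degenerate and*

$$p_{\max}\le4\exp\Big(-\frac{\theta^2N}{210\,k\Delta}\Big).\tag{11}$$

*On this event $\sigma_A^2\le\|A\|^2p_{\max}$ for all observables.*

The proof is in Appendix IV. The theorem places no restriction on the energy, the entanglement or the correlation length of the state.

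It also applies to large families of states at once. Take a prescribed subspace with orthonormal basis $\psi_1,\dots,\psi_D$. Every unit vector $\psi$ in it has $|\langle E|\psi\rangle|^2\le\sum_i|\langle E|\psi_i\rangle|^2$. Hence Eq. (11) holds throughout the subspace if the bound and the failure probability are both multiplied by $D$.

For example, a uniform matrix product state of fixed bond dimension is a polynomial of degree $N$ in a fixed number of tensor entries. These states therefore span a space of dimension polynomial in $N$. A single typical sample has exponentially small fluctuations for all of them.

Theorem 2 is false without disorder. Take a Heisenberg chain with any isotropic exchange couplings in the field $\frac\Omega2\sum_j\sigma^z_j$, and start with all spins along $x$. Then $\langle\sigma^x_j(t)\rangle=\cos\Omega t$, and the temporal variance is $1/2$ for every $N$.

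*Conclusions* – Exponential suppression of temporal fluctuations requires neither weak interactions nor a random, hot initial state. Arbitrarily weak local disorder guarantees it, because some of that disorder rotates the initial state without changing the gauge-fixed eigenbasis.

Our guaranteed rate vanishes as $W\to0$, so it does not replace the exact rate $2\kappa$ of Ref. [12] in the limit considered there. The strictly translation-invariant chain at finite $J_{\rm NNN}$ remains open. Our bounds concern infinite-time averages. They give no relaxation time and do not imply that the average is thermal.

## Appendix

### I. Lifting of the gap degeneracies

We prove Lemma 1. The first step follows Refs. [7,13]. The product of all differences between gaps is a symmetric polynomial in the eigenvalues, hence a polynomial in the fields. It suffices to find one choice of fields for which it is non-zero. By rescaling $H$, we may multiply all couplings by a small $\epsilon\ne0$.

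Write the interaction as $\sum K_{ij}\sigma_i^x\sigma_j^x$, with $K_{ij}=-\epsilon J_{ij}$. Take the $|\vec h_j|$ rationally independent. At $K=0$ the levels $E_s=\sum_js_j|\vec h_j|$, with $s\in\{\pm1\}^N$, are simple. They are therefore analytic in $K$ and in the fields nearby.

Two different gaps coincide at $K=0$ only if the same spins make the same flips in both. Their difference then has the form

$$\delta=E_s-E_{s^F}-E_{s^G}+E_{s^{F\cup G}},$$

where $F,G$ are disjoint non-empty sets and $s^F$ is $s$ flipped on $F$.

Consider a monomial in the Taylor series of $E_s$, and set to zero all couplings that it does not contain. Energies add over the resulting components. So the coefficient vanishes unless the bonds of the monomial are connected, and it depends only on the $s_j$ at the sites they touch. The monomial can contribute to $\delta$ only if its bonds connect $F$ to $G$.

Let $\ell\ge1$ be the graph distance from $F$ to $G$. The lowest possible order is $\ell$. It comes from shortest paths $j_0\in F,\ j_1,\dots,\ j_\ell\in G$, with each bond used once. The interior sites of such a path lie outside $F\cup G$. Define

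$$\mu_j=s_j\frac{h_j^x}{|\vec h_j|},\qquad\chi_j=\frac{\partial\mu_j}{\partial h^x_j}=s_j\frac{1-\mu_j^2}{|\vec h_j|}.$$

The coefficient of the path is $\mu_{j_0}\chi_{j_1}\cdots\chi_{j_{\ell-1}}\mu_{j_\ell}$. To see this, let $e_i$ be the eigenvalue of the subchain $j_0,\dots,j_i$. First-order perturbation theory and the Hellmann–Feynman theorem give

$$\frac{\partial e_i}{\partial K_{j_{i-1}j_i}}\bigg|_{K_{j_{i-1}j_i}=0}=\frac{\partial e_{i-1}}{\partial h^x_{j_{i-1}}}\,\mu_{j_i}.$$

The formula follows by induction from $e_0=s_{j_0}|\vec h_{j_0}|$.

Flipping $F$ reverses only $\mu_{j_0}$, and flipping $G$ reverses only $\mu_{j_\ell}$. Thus

$$\delta=4(-\epsilon)^\ell\sum_{\text{paths}}J_{j_0j_1}\cdots J_{j_{\ell-1}j_\ell}\;\mu_{j_0}\chi_{j_1}\cdots\chi_{j_{\ell-1}}\mu_{j_\ell}+O(\epsilon^{\ell+1}).$$

A shortest path is determined by its set of sites, since $j_i$ is the one at distance $i$ from $F$. Different paths therefore give different monomials in the $\mu_j$ and $\chi_j$. These variables range independently over an open set, so the sum does not vanish identically. It is real-analytic in the non-zero fields, and hence vanishes only on a null set.

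Choose fields outside the finitely many null sets obtained in this way. For small $\epsilon\neq0$, all gaps are then distinct. ∎

### II. Derivation of the overlap bound

Both theorems rest on the following statement.

**Lemma 2.** *Let $S$ be a set of $n$ spins. Let $H$ be a random Hamiltonian with almost surely simple spectrum. Suppose it is a function of independent variables $\zeta$ and $\xi_j$ ($j\in S$), where $\xi_j$ has a density $g_j$ on a Euclidean space. Suppose that conjugation by $e^{\pm i\theta\sigma_j^x}$ amounts to $\xi_j\mapsto R_{\pm\theta}\xi_j$, with mutually inverse orthogonal maps $R_{\pm\theta}$, and that each $g_j$ satisfies Eq. (6).*

*Let $\Pi_x$ project onto the $\sigma^x$ configuration $x\in\{\pm1\}^S$. Let $\psi$ be a fixed vector with $\|\psi\|\le1$ and $Q(x):=\|\Pi_x\psi\|^2\le e^{-an}$ for all $x$. If $0<a\le\ln2$ and $0<\theta\le a^2/200$, then*

$$\mathbb P\big(p_{\max}>e^{-a^2\theta^2n/25}\big)\le e^{-a^2n/80}.$$

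Theorem 1 follows from Lemmas 1 and 2 and Eq. (3), with $S$ the whole system and $\xi_j=\vec h_j$. The condition $a\le\ln 2$ is automatic for a normalized state.

**Step 1: extracting random signs.** We use a Bernoulli decomposition in the spirit of Ref. [16]. Let $\nu_j$ be the probability density proportional to $\min\{g_j\circ R_\theta,\,g_j\circ R_{-\theta}\}$. By Eq. (6), $\nu_j\le2g_j\circ R_{\pm\theta}$. Therefore

$$\tilde g_j=\tfrac12(\nu_j\circ R_\theta+\nu_j\circ R_{-\theta})\le2g_j.$$

We may sample $\xi_j$ as follows. Include each site in a set $T$ independently with probability $1/2$. If $j\in T$, draw $\eta_j$ from $\nu_j$ and an independent fair sign $b_j$, and put $\xi_j=R_{b_j\theta}\eta_j$. If $j\notin T$, draw $\xi_j$ from the density $2g_j-\tilde g_j$. The resulting density is $g_j$.

Let $H_*$ be the Hamiltonian with $\xi_j$ replaced by $\eta_j$ on $T$, and let $|E_*\rangle$ be its eigenvectors. Then

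$$p_E=|\langle E_*|\psi_b\rangle|^2,\qquad\psi_b=\prod_{j\in T}e^{-i\theta b_j\sigma^x_j}\,\psi .$$

Given $T$, the signs are independent of the basis $\{|E_*\rangle\}$.

**Step 2: removing the basis.** Fix $T$ and $H_*$. For $B\subseteq T$, put $c_B=(\cos\theta)^{|T|-|B|}(\sin\theta)^{|B|}$ and $\sigma^x_B=\prod_{j\in B}\sigma^x_j$. Let $Z=\sum_Bc_B$. Expanding $\psi_b$ and applying the Cauchy–Schwarz inequality gives, for all signs,

$$p_E\le\pi_E:=Z\sum_Bc_B\,|\langle E_*|\sigma^x_B\psi\rangle|^2 .$$

Moreover, $\sum_E\pi_E\le Z^2=(1+\sin2\theta)^{|T|}\le e^{2\theta n}$.

Put $\tau=\sin^22\theta$ and $m=\lfloor1/\tau\rfloor$. Define the $m$-copy average

$$M=\mathbb E_b\big(|\psi_b\rangle\langle\psi_b|\big)^{\otimes m}.$$

For every $E$, we have $\mathbb E_b\,p_E^m\le\|M\|\le(\mathrm{tr}M^2)^{1/2}$. Since $M$ depends only on $T$, Jensen's inequality yields

$$\mathbb E\sum_Ep_E^{m+1}\le e^{2\theta n}\big(\mathbb E_T\,\mathrm{tr}M^2\big)^{1/2}.\tag{12}$$

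**Step 3: purity of the copies.** We have $\mathrm{tr}M^2=\mathbb E_{b,b'}|\langle\psi_{b'}|\psi_b\rangle|^{2m}$, where

$$\langle\psi_{b'}|\psi_b\rangle=\sum_xQ(x)\,e^{-i\theta\sum_{j\in T}(b_j-b'_j)x_j}.$$

Introduce $2m$ configurations $x^1,\dots,x^{2m}$, and set $u_j=\sum_{i=1}^m(x_j^i-x_j^{m+i})$. Averaging over the signs gives a factor $\cos^2\theta u_j$ for each $j\in T$. Averaging also over $T$,

$$\mathbb E_T\,\mathrm{tr}M^2=\sum_{x^1,\dots,x^{2m}}\prod_iQ(x^i)\prod_{j\in S}Y_j,\qquad Y_j=\tfrac34+\tfrac14\cos2\theta u_j.\tag{13}$$

All terms are non-negative. Because $2^ne^{-an}\ge1$, we may increase $Q$ to a probability distribution that is still bounded by $e^{-an}$. From now on, $\mathbb E_Q$ denotes the average over independent samples from this distribution.

Number the sites of $S$ from $1$ to $n$. Let $v_j(x)\in[0,1]$ be the conditional variance of $x_j$ given $x_1,\dots,x_{j-1}$, and put $\Sigma(x)=\sum_jv_j(x)$.

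Condition on the sites before $j$ in all $2m$ samples. The $x^i_j$ are then independent. A sign $\varsigma$ of variance $v$ satisfies $|\mathbb E\,e^{2i\theta\varsigma}|^2=1-\tau v$. The conditional mean of $Y_j$ is therefore at most

$$\tfrac34+\tfrac14e^{-y_j}\le e^{-y_j/7},\qquad y_j=\frac\tau2\sum_{i=1}^{2m}v_j(x^i).$$

Here we used $0\le y_j\le m\tau\le1$, the bound $e^{-y}\le1-(1-e^{-1})y$ on $[0,1]$, and $(1-e^{-1})/4>1/7$.

Each $y_j$ depends only on earlier sites, so successive conditioning gives $\mathbb E_Q\prod_jY_je^{y_j/7}\le1$. Using $Y_j\le Y_j^{1/2}$ and Cauchy–Schwarz,

$$\mathbb E_Q\prod_jY_j\le\Big(\mathbb E_Q\,e^{-\sum_jy_j/7}\Big)^{1/2}=\Big(\mathbb E_Q\,e^{-\tau\Sigma/14}\Big)^m.\tag{14}$$

**Step 4: the conditional variances are extensive.** A sign with probabilities $\eta$ and $1-\eta$ has variance $v=4\eta(1-\eta)$, and $\sqrt\eta+\sqrt{1-\eta}=(1+\sqrt v)^{1/2}$. Summing site by site gives

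$$\mathbb E_Q\Big[Q(x)^{-1/2}\prod_j(1+\sqrt{v_j})^{-1/2}\Big]=1.$$

Now $Q^{-1/2}\ge e^{an/2}$ and $(1+\sqrt v)^{1/2}\le e^{\sqrt v/2}\le e^{a/4+v/(4a)}$. Hence $\mathbb E_Q\,e^{-\Sigma/(4a)}\le e^{-an/4}$. By Jensen's inequality,

$$\mathbb E_Q\,e^{-t\Sigma}\le e^{-ta^2n}\qquad\text{for }0\le t\le\frac1{4a}.\tag{15}$$

The value $t=\tau/14$ lies in this range.

**Step 5: conclusion.** Since $\theta<1/400$, we have $3.99\,\theta^2\le\tau<10^{-4}$. This gives $m\tau>0.999$ and $m+1\le1/(3.9\,\theta^2)$. Equations (12)–(15) and $2\theta\le a^2/100$ imply

$$\mathbb E\,p_{\max}^{m+1}\le\exp\Big[n\Big(2\theta-\frac{m\tau a^2}{28}\Big)\Big]\le e^{-a^2n/40}.$$

Finally, $(m+1)\,a^2\theta^2/25\le a^2/80$, and Markov's inequality proves the lemma. ∎

### III. Application to the Ising chain

**Admissible angles.** For the ball, Eq. (6) asks for the overlap of two balls of radius $W$. Their centers are a distance $d=\Omega\sin2\theta\le2\Omega\theta$ apart. For $d\le2W$, the shared fraction of the volume is $1-3d/(4W)+d^3/(16W^3)$. This is at least $1/2$ when $\theta\le W/(3\Omega)$.

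**The initial state.** Choose the phases of the $|x\rangle$ so that $-\sigma^z_j|x\rangle=|x^{(j)}\rangle$, where $x^{(j)}$ is $x$ flipped at site $j$. By the Perron–Frobenius theorem, the ground state of $H_{\rm pre}$ is unique and has amplitudes $\psi(x)>0$.

Remove the two bonds at site $j$ and call the result $H'$. The removed term is diagonal, with norm at most $2J_{\max}$. The Trotter formula gives the entrywise bounds

$$e^{-2J_{\max}t}\,e^{-tH'}\le e^{-tH_{\rm pre}}\le e^{2J_{\max}t}\,e^{-tH'}.$$

Spin $j$ is decoupled in $H'$. Its factor in $e^{-tH'}$ has the entries $\cosh(\Omega t/2)$ and $\sinh(\Omega t/2)$. So row $x^{(j)}$ of $e^{-tH'}$ is at least $\tanh(\Omega t/2)$ times row $x$.

Since $\psi\propto e^{-tH_{\rm pre}}\psi$, it follows that $\psi(x^{(j)})\ge r\,\psi(x)$, with $r$ as in Eq. (8). Iterating over flips and using the normalization, we obtain

$$1\ge\psi(x)^2(1+r^2)^N,\qquad-\langle\sigma^z_j\rangle=\sum_x\psi(x)\,\psi(x^{(j)})\ge r.\tag{16}$$

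The first inequality proves Eq. (8).

**All pre-quench couplings at once.** For even $N$, the ground state is a product over $N/2$ fermionic pair sectors with momenta $0<q<\pi$ [12,17]. Each factor is the ground state of a pseudospin in the field

$$(0,\;4J_{\rm pre}\sin q,\;2\Omega-4J_{\rm pre}\cos q).$$

As $J_{\rm pre}$ grows, this field moves along a straight line that avoids the origin, so it turns by at most $\pi$. With a suitable choice of phases, each factor traces a curve of length at most $\pi/2$. The curve $\psi(J_{\rm pre})$ thus has length at most $\pi N/4$.

For large $N$, choose at most $Ne^{\gamma N/2}$ points on this curve so that every other point lies within $e^{-\gamma N/2}$ of one of them. Apply Lemma 2 to each chosen state. Except with probability $Ne^{\gamma N/2-a^2N/80}$, they all have $p_{\max}\le e^{-\gamma N}$. The triangle inequality then gives $p_{\max}\le4e^{-\gamma N}$ along the whole curve.

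The exceptional probabilities are summable in $N$. The Borel–Cantelli lemma, Lemma 1 and Eq. (3) give the upper bound of the Corollary.

**Lower bound.** Let $A=(1+\sigma^z_1)/2$, and write

$$f(t)=\langle A(t)\rangle=\bar f+\sum_{\omega\ne0}f_\omega e^{i\omega t}.$$

There are fewer than $4^N$ frequencies, all with $|\omega|\le2\|H\|$, and $\sigma_A^2=\sum_{\omega\neq0}|f_\omega|^2$. By Cauchy–Schwarz,

$$|f''(0)|\le4\|H\|^2\,2^N\sigma_A.\tag{17}$$

With all other field components fixed, $f''(0)=-\langle[H,[H,A]]\rangle$ is a quadratic polynomial in $w_1^x$. Its leading coefficient is $-2\langle\sigma_1^z\rangle\ge2r$, by Eq. (16). It has modulus at most $\varepsilon$ only on a set of length at most $2\sqrt{\varepsilon/r}$.

The field density is bounded and has bounded support, so $\mathbb P(|f''(0)|\le N^{-4})=O(N^{-2})$. By Borel–Cantelli, almost surely $|f''(0)|>N^{-4}$ for all large $N$. Since $\|H\|=O(N)$, Eq. (17) gives $\sigma_A^2\ge cN^{-12}4^{-N}$ with $c>0$. This proves Eq. (9). ∎

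### IV. General local Hamiltonians

We prove Theorem 2.

**Gaps.** The Hamiltonians whose terms are supported on the sets $X$ include an Ising model on a connected graph with arbitrary fields. By Lemma 1, the polynomial of Appendix I, viewed as a function of these terms, is not identically zero. The terms have a joint density, so the gaps are almost surely non-degenerate.

**Independent gauge variables.** Each spin shares a set $X$ with at most $(k-1)\Delta$ others. A greedy choice gives a set $S$ of $n\ge N/(k\Delta)$ spins, no two of which lie in the same $X$.

For $j\in S$, put $\xi_j=(h_X+V_X)_{X\ni j}$, and let $\zeta$ collect the remaining terms. These variables are independent. Conjugation by $e^{\pm i\theta\sigma^x_j}$ or $e^{\pm i\theta\sigma^z_j}$ changes only $\xi_j$. It is orthogonal for the Hilbert–Schmidt inner product.

Such a conjugation preserves the operator norm and moves each $h_X$ by at most $2\theta$. Both rotated supports in Eq. (6) therefore contain the product of the balls of radius $W-2\theta$ around the $h_X$. The real dimension of $\xi_j$ is at most $4^k\Delta$, so the integral in Eq. (6) is at least

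$$(1-2\theta/W)^{4^k\Delta}\ge1-2\theta\,4^k\Delta/W\ge\tfrac12 .$$

**Splitting the state.** We use the discrete uncertainty principle [18]. Let $L$ be the set of $\sigma^x$ configurations on $S$ with $\|\Pi_x\psi\|^2>2^{-n/2}$. Then $|L|\le2^{n/2}$. Put

$$\psi_1=\sum_{x\in L}\Pi_x\psi,\qquad\psi_2=\psi-\psi_1.$$

Both vectors have norm at most one. By construction, $\|\Pi_x\psi_2\|^2\le2^{-n/2}$ for all $x$. If $\Pi'_z$ projects onto a $\sigma^z$ configuration on $S$, then

$$\|\Pi'_z\psi_1\|\le2^{-n/2}\sum_{x\in L}\|\Pi_x\psi\|\le2^{-n/2}|L|^{1/2}\le2^{-n/4}.$$

Lemma 2 thus applies with $a=\frac12\ln2$ to $\psi_2$. It applies to $\psi_1$ with $\sigma^z$ in place of $\sigma^x$. For this value of $a$,

$$\frac{a^2}{200}>\frac1{2000},\qquad\frac{a^2}{25}>\frac1{210},\qquad\frac{a^2}{80}>\frac1{700}.$$

A union bound and $|\langle E|\psi\rangle|\le|\langle E|\psi_1\rangle|+|\langle E|\psi_2\rangle|$ give Eq. (11). ∎
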